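# Sharp error estimates for optimal balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal balance computes points on an approximate slow manifold by switching on the nonlinearity over a ramp time $T=a/\varepsilon$. The best known error bound is $\exp(-c\varepsilon^{-1/3})$, for ramps of Gevrey class 2. We prove the bound $C\varepsilon T^{3/2}\exp(-s(\beta T)^{1/s})$ for ramps of any Gevrey order $s>1$ and Gevrey constant $\beta$, and show that it is optimal up to the constant $C$. For the ramp used in practice we find the exact leading term of the error, of size $\varepsilon T^{1/4}e^{-\sqrt{2T}}$, for every analytic potential. We characterize the rates attainable by a fixed ramp, and reach the accuracy $e^{-c/\varepsilon}$ with adapted ramps that are only logarithmically longer. We also prove that the optimal balance problem is well posed and that backward–forward nudging converges to its solution.

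## 1. The problem and previous results

Consider the system
$$\dot q=p,\qquad \dot p=Jp-\varepsilon\nabla V(q),$$
where $q,p\in\mathbb R^{2d}$ and $J$ is the canonical symplectic matrix. Put $X=-J\nabla V$. The approximate slow manifolds are the graphs $p=G_n(q)$, where
$$G_n=\varepsilon\sum_{k=0}^n\varepsilon^kg_k,\qquad g_0=X,\qquad g_k=-J\sum_{i+j=k-1}Dg_i\,g_j .$$

A *ramp* is a nondecreasing function $\rho\in C^1[0,1]$ with $\rho(0)=0$ and $\rho(1)=1$. It has *order $n$* if $\rho\in C^{n+1}$ and $\rho^{(j)}(0)=\rho^{(j)}(1)=0$ for $1\le j\le n$. It is *flat* if it has every order. The standard flat ramp is
$$\rho_*(\tau)=\frac{e^{-1/\tau}}{e^{-1/\tau}+e^{-1/(1-\tau)}} .$$

Optimal balance was introduced by Viúdez and Dritschel [VD]. Given a base point $q^*$ and a ramp time $T=a/\varepsilon$, one solves
$$\dot q=p,\qquad \dot p=Jp-\varepsilon\rho(t/T)\nabla V(q),\qquad p(0)=0,\quad q(T)=q^*, \tag{OB}$$
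and returns $p^*=p(T)$.

In practice (OB) is solved by *nudging*. Given $p_m$, integrate backward from $(q^*,p_m)$ at time $T$ to time $0$, reset $p$ to $0$, and integrate forward to time $T$. The final momentum is $p_{m+1}$.

To my knowledge, the best previous results are the following.

- Gottwald, Mohamad and Oliver [GMO, Theorem 4] assume that $V$ is analytic, that $\rho$ is flat and of Gevrey class 2, and that solutions of (OB) exist and stay in a compact set. They prove $|p^*-G_n(q^*)|\le C\exp(-c\varepsilon^{-1/3})$ for a suitable $n=n(\varepsilon)$. They leave open the sharp exponent, the Gevrey orders $s<2$, and the well-posedness of (OB).
- Masur, Mohamad and Oliver [MMO] make the remainder estimate uniform for bounded $a$, in the form $\exp(-cT^{1/3})$. For small $a$ they show that nudging converges up to a residual of this size. They leave exact convergence and well-posedness open.

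The slow manifold itself is defined up to $O(e^{-c/\varepsilon})$ [CR], and Cotter [Co] pointed out that this theory applies to analytic ramps with infinite tails. For *linear* adiabatic problems, exponential estimates under Gevrey hypotheses go back to Nenciu [N]; see also [EH].

## 2. New results

Let $Q$ be a compact subset of an open set $\Omega\subset\mathbb R^{2d}$. Unless stated otherwise, $V$ is real analytic on $\Omega$. Choose $A>0$ and $B\ge1$ such that, in the multilinear operator norm,
$$\sup_Q|D^iX|\le L_i:=\frac{AB^i\,i!}{(i+1)^2}\qquad(i\ge0). \tag{1}$$

We measure the error against a manifold that does not depend on the ramp:
$$G=G_N,\qquad N=\Big\lfloor\frac1{168AB\varepsilon}\Big\rfloor,\qquad E=|p^*-G(q^*)| .$$
This is the usual truncation at an order proportional to $1/\varepsilon$. By (8) below, a smaller proportionality constant changes $G$ only by $O(e^{-c/\varepsilon})$.

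A *solution in $Q$* is a solution of (OB) with $q([0,T])\subset Q$. Upper bounds on $E$ hold for all sufficiently small $\varepsilon$, uniformly over solutions in $Q$. Theorem 4 supplies such solutions. The parameter $a$ is fixed unless stated otherwise.

Call a positive sequence $(M_j)_{j\ge0}$ *admissible* if

- there is a $K$ with $\sum_{j=0}^m\binom mjM_jM_{m-j}\le KM_m$ for all $m$, and
- the ratios $r_j=M_j/M_{j-1}$ are eventually nondecreasing and $r_j/j\to\infty$.

For such a sequence put $\mu(T)=\inf_jM_jT^{-j}$.

**Theorem 1 (sharp error bound).** Let $(M_j)$ be admissible.

(a) If $\rho$ is flat and $\|\rho^{(j+1)}\|_{L^1}=O(M_j)$, then $E\le C\varepsilon\mu(T)$.

(b) In particular, if $\rho$ is flat and $\sup|\rho^{(j)}|=O(j!^s\beta^{-j})$ with $s>1$ and $\beta>0$, then
$$E\le C\varepsilon\,T^{3/2}\exp\big(-s(\beta T)^{1/s}\big).$$

(c) Both bounds are optimal up to the constant $C$. Every nonempty class of ramps in (a), and every class in (b), contains a ramp for which the reverse inequality holds with a positive constant along a sequence $\varepsilon\to0$, for every nonconstant linear $V$.

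Under the hypotheses of [GMO], part (b) gives
$$E\le C\varepsilon^{-1/2}\exp\big(-2\sqrt{a\beta/\varepsilon}\big).$$
The constant in the exponent does not depend on $V$.

For the next result, define the limiting slow orbit $\bar q$ and a matrix $W$ on $[0,1]$ by
$$\bar q'=a\rho X(\bar q),\quad \bar q(1)=q^*,\qquad\qquad W'=\tfrac a2\rho\,(JH+HJ)\,W,\quad W(0)=\mathrm{Id},$$
where $H=D^2V(\bar q)$. The matrix $JH+HJ$ is skew and commutes with $J$. Hence $W$ is orthogonal and commutes with $J$.

**Theorem 2 (exact error of the standard ramp).** Let $\rho=\rho_*$, and suppose that $\bar q([0,1])$ lies in the interior of $Q$. Put
$$u_0=W(1)\nabla V(\bar q(0)),\qquad u_1=\nabla V(q^*),\qquad \varphi=\sqrt{2T}-\pi/8 .$$
Then, as $\varepsilon\to0$,
$$p^*-G(q^*)=e\sqrt\pi\;\varepsilon\,T^{1/4}e^{-\sqrt{2T}}\Big(e^{J(T-\varphi)}Ju_0+e^{J\varphi}Ju_1+o(1)\Big).$$

Averaging the squared norm of the bracket over the relative phase $T-2\varphi$ shows that its upper limit is at least $|u_0|^2+|u_1|^2$. So the rate is exact for *every* analytic potential with $\nabla V(q^*)\ne0$.

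**Theorem 3 (attainable rates).**

(a) Let $\vartheta:[1,\infty)\to[0,\infty)$ be nonincreasing. There is a ramp, independent of $\varepsilon$, for which $E=O(\varepsilon e^{-T\vartheta(T)})$ for all analytic $V$ and all $Q$ and $a$, if and only if
$$\int_1^\infty\frac{\vartheta(T)}{T}\,dT<\infty .$$

(b) There is an explicit family of flat ramps $\rho_T$, independent of $V$, for which
$$E\le C\varepsilon\exp\Big(-\frac{T}{24\log T}\Big).$$

(c) With the ramps $\rho_T$ and $a=\eta\log(1/\varepsilon)$, where $0<\eta\le1/(588AB)$, one has $E\le\exp\big(-\eta/(25\varepsilon)\big)$.

Thus a fixed ramp can achieve $\exp(-T/\log^{1+\delta}T)$ for any $\delta>0$, but no fixed ramp achieves the rate in (b).

**Theorem 4 (well-posedness and convergence of nudging).** Assume only that $V\in C^3(\Omega)$. There is a $C=C(V,Q)$ such that, with $\Gamma=e^{C(1+a)}$, the following holds for every ramp, every $a>0$ and every $T>\Gamma$.

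(a) For each $q^*$ there is at most one solution in $Q$.

(b) If $Q$ contains the closed $\Gamma/T$-neighbourhood of $\bar q([0,1])$, then a solution in $Q$ exists. It satisfies $|q(t)-\bar q(t/T)|\le\Gamma/T$, and the nudging iterates starting from $p_0=0$ satisfy
$$|p_m-p^*|\le(\Gamma/T)^{m+1}.$$

Note that $\Gamma/T\to0$ for fixed $a$, and also in the setting of Theorem 3(c) when $\eta$ is small.

I do not determine whether the logarithm in Theorem 3(b) can be removed, at fixed $a$, by other $\varepsilon$-dependent ramps.

**Method.** We use the expansion of [GMO]. There, the $k$-th coefficient is charged both for $k$ derivatives of the ramp and for $k$ derivatives of the potential, which produces $k!^3$. But each step of the recursion differentiates in only one of the two variables. We keep separate counts, and prove a bound that loses no exponential factor in the number of time derivatives.

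Three classical ideas are also used: majorants with the factor $(i+1)^{-2}$ [L]; reading off an exponentially small term from an optimally truncated expansion, as in linear adiabatic theory [B, HJ]; and infinite convolutions of indicator functions [I], [Hö, §1.3]. The condition in Theorem 3(a) is that of Ingham's theorem on Fourier transforms [I].

## 3. An estimate at finite order

### 3.1. Normalization and expansion

Replacing $(V,\varepsilon,A)$ by $(aV,\varepsilon/a,aA)$ leaves (OB), $G_n$, $N$ and $\varepsilon\nabla V$ unchanged. We therefore assume in the proofs that $a=1$ and $T=1/\varepsilon$. With $\tau=t/T$ and $v=Tp$, problem (OB) becomes
$$q'=v,\qquad v'=TJ\big(v-\rho X(q)\big),\qquad v(0)=0,\quad q(1)=q^*. \tag{2}$$

Let $\rho$ have order $n$. Following [GMO], define
$$f_0=\rho X,\qquad f_k=-J\partial_\tau f_{k-1}-J\sum_{i+j=k-1}Df_i\,f_j\qquad(1\le k\le n). \tag{3}$$

We split $f_k=\sum_{m+l=k}f_{m,l}$, where $f_{0,0}=\rho X$ and
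$$f_{m,l}=-J\partial_\tau f_{m-1,l}-J\sum_{\substack{m'+m''=m\\ l'+l''=l-1}}Df_{m',l'}\,f_{m'',l''}. \tag{4}$$
Terms with a negative index are omitted. This defines $f_{m,l}$ for all $m\le n$ and $l\ge0$.

By induction, $f_{m,l}$ is a sum of terms $\rho^{(j_0)}\cdots\rho^{(j_l)}h(q)$ with $j_0+\dots+j_l=m$, and
$$f_{m,0}=(-J)^m\rho^{(m)}X,\qquad f_{0,l}=\rho^{l+1}g_l .$$
Consequently $\partial_\tau^jf_{m,l}$ vanishes at $\tau=0$ when $m+j\le n$, and $f_k(1,\cdot)=g_k$ for $k\le n$.

For tensor fields $h(\tau,q)$ that are $C^1$ in $\tau$ and vanish at $\tau=0$, put
$$\|h\|=\int_0^1\sup_{q\in Q}|\partial_\tau h(\tau,q)|\,d\tau .$$
This dominates the supremum of $|h|$ on $[0,1]\times Q$. It is also submultiplicative. Indeed, if $\Phi_i(\tau)=\int_0^\tau\sup_Q|\partial_\tau h_i|$, then $\sup_Q|\partial_\tau(h_1h_2)|\le(\Phi_1\Phi_2)'$.

We shall use the inequality
$$\sum_{i=0}^l\frac1{(i+1)^2(l-i+1)^2}=\frac1{(l+2)^2}\sum_{i=0}^l\Big(\frac1{i+1}+\frac1{l-i+1}\Big)^2\le\frac7{(l+1)^2}. \tag{5}$$
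It implies $\sum_i\binom liL_iL_{l-i}\le7AL_l$.

### 3.2. The coefficients

Consider the following conditions on positive numbers $M_0,\dots,M_n$, where $\Lambda=84ABK$.

- **(H1)** $\|\rho^{(j+1)}\|_{L^1}\le M_j$ for $j\le n$.
- **(H2)** $\sum_j\binom mjM_jM_{m-j}\le KM_m$ for $m\le n$.
- **(H3)** The numbers $\alpha_j:=\varepsilon^jM_j$ are nonincreasing for $0\le j\le n$.
- **(H4)** $M_j/j!\le K'(2\Lambda)^{j-k}M_k/k!$ for $j\le k\le n$.

Conditions (H1) and (H2) imply $1\le M_0\le K$.

**Lemma 5.** Assume (H1) and (H2). Define $b_0=1$ and $b_l=21AK\sum_{l'+l''=l-1}b_{l'}b_{l''}$. Then $b_l\le(84AK)^l$, and for $m+j\le n$ and all $i,l\ge0$,
$$\|\partial_\tau^jD^if_{m,l}\|\le b_l\binom{m+l}{l}M_{m+j}L_{l+i}. \tag{6}$$

*Proof.* The number $b_l$ is $(21AK)^l$ times the $l$-th Catalan number, and the latter is at most $4^l$.

For $l=0$, (6) follows from the formula for $f_{m,0}$. We now take $l\ge1$ and argue by induction on $m+l$.

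Vandermonde's identity gives $\binom m{m'}\binom j\nu\le\binom{m+j}{m'+\nu}$. Hence, for $m'+m''=m$, (H2) yields
$$\sum_\nu\binom j\nu M_{m'+\nu}M_{m''+j-\nu}\le K\binom m{m'}^{-1}M_{m+j}.$$
In the same way, for $(l'+1)+l''=l$,
$$\sum_\nu\binom i\nu L_{l'+1+\nu}L_{l''+i-\nu}\le7A\binom l{l''}^{-1}L_{l+i}.$$

By Leibniz' rule, submultiplicativity and the induction hypothesis,
$$\|\partial_\tau^jD^i(Df_{m',l'}f_{m'',l''})\|\le7AK\,b_{l'}b_{l''}\,\frac{\binom{m'+l'}{l'}\binom{m''+l''}{l''}}{\binom m{m'}\binom l{l''}}\,M_{m+j}L_{l+i}.$$
The quotient of binomial coefficients equals
$$\frac{(l'+1)\,(m'+l')!\,(m''+l'')!}{m!\,l!}=\frac{l'+1}{l}\binom{m+l-1}{l-1}\binom{m+l-1}{m'+l'}^{-1}.$$

We have $l'+1\le l$, and $\sum_{\nu=0}^k\binom k\nu^{-1}\le3$ for every $k$. Summing first over $m'$ and then over $l'$, we find that the quadratic terms in (4) contribute at most
$$b_l\binom{m+l-1}{l-1}M_{m+j}L_{l+i}.$$
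The first term in (4) contributes at most $b_l\binom{m+l-1}{l}M_{m+j}L_{l+i}$. Pascal's rule gives (6). ∎

For $i\le2$ we have $L_{l+i}\le AB^{l+2}\,l!$. Therefore
$$\|D^if_{m,l}\|\le AB^2\Lambda^l\,(m+l)!\,\frac{M_m}{m!}\qquad(i\le2). \tag{7}$$

Applying Lemma 5 with $n=0$, $\rho(\tau)=\tau$ and $M_0=K=1$ gives $\sup_Q|g_k|\le A\,k!\,(84AB)^k$. Since $84AB\varepsilon k\le\frac12$ for $k\le N$, it follows that
$$\sup_Q|G-G_n|\le A\varepsilon\,n!\,(84AB\varepsilon)^n\le A\varepsilon2^{-n}\qquad(n\le N). \tag{8}$$

### 3.3. The remainder

Let $F=\sum_{k\le n}\varepsilon^kf_k$, and put $w=v-F(\tau,q)$ along a solution in $Q$. From (2) and (3),
$$w'=(TJ-DF)\,w-R,\qquad R=\varepsilon^n\partial_\tau f_n+\sum_{\substack{i,j\le n\\ i+j\ge n}}\varepsilon^{i+j}Df_i\,f_j. \tag{9}$$
Moreover, $w(0)=0$ and $\varepsilon w(1)=p^*-G_n(q^*)$.

**Lemma 6.** Assume (H2) and (H3). Then
$$\alpha_j\le K2^{-\lfloor j/2\rfloor}\quad(j\le n),\qquad \sum_{\substack{i,j\le n\\ i+j\ge n}}\alpha_i\alpha_j\le5K\alpha_n. \tag{10}$$
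If also $\|f_k\|,\|Df_k\|\le C_0M_k$ for $k\le n$, then
$$\sup|w|\le(C_0+5KC_0^2)\,e^{4KC_0}\,\alpha_n .$$

*Proof.* The numbers $\alpha_j$ also satisfy (H2). For $i=\lfloor j/2\rfloor$ we get
$$2^i\alpha_i^2\le\binom{2i}i\alpha_i^2\le K\alpha_{2i}\le K\alpha_i .$$
Hence $\alpha_j\le\alpha_i\le K2^{-i}$, and so $\sum_{j\le n}\alpha_j\le4K$.

For $i<n$, monotonicity gives
$$\sum_{j=n-i}^n\alpha_j\le(i+1)\alpha_{n-i}\le\binom ni\alpha_{n-i}.$$
By (H2), the terms with $i<n$ therefore contribute at most $K\alpha_n$ to the double sum. The terms with $i=n$ contribute at most $4K\alpha_n$. This proves (10).

Under the additional hypothesis, $|DF|\le4KC_0$ and $\int_0^1|R|\,d\tau\le(C_0+5KC_0^2)\alpha_n$. Since $J$ is skew, Gronwall's inequality applied to (9) gives the claim. ∎

**Proposition 7.** Let $\rho$ have order $n\le N$, and assume (H1)–(H4). Then
$$E\le e^{C_1(1+A)}\,\varepsilon\,\alpha_n ,$$
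where $C_1$ depends only on $B$, $K$ and $K'$.

*Proof.* Summing (7) over $m+l=k$ and using (H4) gives
$$\|D^if_k\|\le C_0M_k\qquad(i\le2,\ k\le n),\qquad C_0=2AB^2K'. \tag{11}$$
Lemma 6 now bounds $|p^*-G_n(q^*)|$.

Condition (H4) with $j=0$ gives $n!\,(84AB)^n\le K'2^{-n}M_n$. So (8) yields
$$\sup_Q|G-G_n|\le AK'2^{-n}\varepsilon\alpha_n. \tag{12}$$
Adding the two bounds proves the proposition. ∎

## 4. Proof of Theorem 1

**(a)** Multiply $(M_j)$ by a constant so that (H1) holds for all $j$. Then (H2) holds for all $m$, with some $K$. Condition (H4) holds with
$$K'=\prod_{j\ge1}\max(1,\,2\Lambda j/r_j),$$
which is finite because $r_j/j\to\infty$.

Choose
$$n=\max\{j:r_j\le T\}. \tag{13}$$
For large $T$ we have $r_j\le T$ exactly when $j\le n$. So (H3) holds and $\alpha_n=\mu(T)$. Also $n\to\infty$ and $n/T\le n/r_n\to0$, so $n\le N$ for small $\varepsilon$. Proposition 7 applies.

**(b)** For $s>1$, $\beta>0$ and $\gamma\in\mathbb R$, the sequence
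$$M_j=\beta^{-j}\,j!^s\,(j+1)^\gamma \tag{14}$$
is admissible. The conditions on $r_j=\beta^{-1}j^s(1+1/j)^\gamma$ are clear. For $j\le m/2$ we have $\binom mj\ge2^j$, and therefore
$$\binom mj\frac{M_jM_{m-j}}{M_m}=\binom mj^{1-s}\Big(\frac{(j+1)(m-j+1)}{m+1}\Big)^\gamma\le2^{(1-s)j}(j+1)^{|\gamma|}.$$
The right side is summable in $j$, and the terms with $j>m/2$ follow by symmetry.

The hypothesis of (b) says that $\|\rho^{(j+1)}\|_{L^\infty}=O(M_j)$ with $\gamma=s$. Put $x=(\beta T)^{1/s}$. The minimum of $k!/x^k$ is attained at $k=\lfloor x\rfloor$, and by Stirling's formula it is comparable to $\sqrt x\,e^{-x}$. Hence
$$\mu(T)=\beta T\min_{k\ge1}(k!/x^k)^s\asymp T^{3/2}e^{-s(\beta T)^{1/s}}. \tag{15}$$

**(c)** If $V$ is linear, then $X$ is constant and $G=\varepsilon X$. The function $w=v-\rho X$ solves $w'=TJw-\rho'X$ with $w(0)=0$. So (OB) has a unique solution, which is bounded uniformly in $\varepsilon$, and
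$$E=\varepsilon\,|\nabla V|\,|\widehat{\rho'}(T)|,\qquad\text{where}\quad\widehat\phi(T)=\int_0^1e^{-iT\tau}\phi(\tau)\,d\tau. \tag{16}$$

Let $\rho_0$ be a flat ramp with $\|\rho_0^{(j+1)}\|=O(M_j)$, in the $L^1$ norm for (a) and in the $L^\infty$ norm for (b). For (b), any flat ramp of Gevrey order $s'\in(1,s)$ will do. Lemma 8 below provides one, with $\ell_j$ proportional to $j^{-s'}$.

Suppose that $r_j$ is nondecreasing for $j\ge j_0$. Choose frequencies $T_k\ge1$ from the set $\{r_j:j\ge j_0\}$, and put $c_k=\mu(T_k)$. If the $T_k$ are large and grow fast enough, then
$$T_{k+1}\ge2T_k,\qquad c_1\le\tfrac12,\qquad c_{k+1}\le\tfrac17c_k,\qquad \Big|\int_0^1\rho_0'(\tau)\cos(T_k\tau)e^{-iT_k\tau}d\tau\Big|\ge\tfrac13 .$$
The last condition can be met because the integral tends to $\frac12$, by the Riemann–Lebesgue lemma.

For signs $\sigma_k=\pm1$, define the positive function
$$h(\tau)=1+\sum_k\sigma_kc_k\cos(T_k\tau).$$
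Fix $j\ge j_0$. Each $T_k$ satisfies $T_k\le r_j$ or $T_k\ge r_{j+1}$.

- In the first case, $c_kT_k^j\le M_{j-1}T_k=M_jT_k/r_j$.
- In the second case, $c_kT_k^j\le M_{j+1}/T_k=M_jr_{j+1}/T_k$.

Summing two geometric series gives $\sum_kc_kT_k^j\le4M_j$. So $h$ is smooth and $\|h^{(j)}\|_{L^\infty}=O(M_j)$.

Define a ramp $\rho$ by $\rho'=\rho_0'h/\int_0^1\rho_0'h$. It is flat. By Leibniz' rule and (H2), it belongs to the same class as $\rho_0$.

Now choose the signs successively. Since $\max_\pm|x\pm y|\ge|y|$, we can choose $\sigma_k$ so that the part of $h$ up to index $k$ contributes at least $c_k/3$ in modulus to $\widehat{\rho_0'h}(T_k)$. The later terms contribute at most $\sum_{i>k}c_i\le c_k/6$. Therefore $|\widehat{\rho'}(T_k)|\ge c\,\mu(T_k)$ with $c>0$. Together with (15) and (16), this proves (c). ∎

**Remark (non-analytic potentials).** The exponent $1/s$ persists if both $V$ and the flat ramp are only of Gevrey order $s>1$. The proof of Lemma 5 uses only the convolution inequality for $(L_i)$, which also holds for $L_i=AB^ii!^s/(i+1)^2$. It gives $\|f_k\|,\|Df_k\|\le C^{k+1}k!^s$. Apply Lemma 6 to this last sequence, with $n=\lfloor(T/(eC))^{1/s}\rfloor$. The result is $|p^*-G_n(q^*)|=O(\varepsilon e^{-cT^{1/s}})$.

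## 5. Proof of Theorem 2

We use Theorem 4, whose proof in Section 7 is independent of this section. It shows that the solution in $Q$ exists, is unique, and converges uniformly to $\bar q$.

### Step 1. Derivatives of the standard ramp

Write $\rho=\rho_*=1/(1+e^{\psi})$, where $\psi(z)=1/z-1/(1-z)$. Consider the closed square
$$\mathcal D=\{z=x+iy:\ |y|\le\min(x,1-x)\}.$$
We have
$$\operatorname{Re}\psi=\frac{(1-2x)\big(x(1-x)-y^2\big)}{|z|^2|1-z|^2}.$$
On $\mathcal D\setminus\{0,1\}$ this vanishes only for $x=\frac12$, and there $|\psi|=2|y|/(\frac14+y^2)\le2<\pi$. So $\rho$ is holomorphic in a neighbourhood of $\mathcal D\setminus\{0,1\}$.

Differentiation gives $\rho'(1-z)=\rho'(z)$ and
$$\rho'(z)=z^{-2}e^{-1/z}h(z),\qquad h(z)=\Big(1+\frac{z^2}{(1-z)^2}\Big)\frac{e^{1/(1-z)}}{(1+e^{-\psi(z)})^2}. \tag{17}$$
In $\mathcal D$ we have $\operatorname{Re}(1/z)\ge1/(2x)$. Hence $h$ extends continuously to the left half of $\mathcal D$, with $h(0)=e$. It follows that $\rho'$ is continuous on $\mathcal D$, and that
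$$|\rho'(z)|\le Cy^{-2}e^{-1/(2|y|)}\qquad\text{on }\partial\mathcal D .$$

For $j\ge1$, Bernoulli's inequality gives
$$\int_{\mathbb R}\frac{d\tau}{|z-\tau|^{j+1}}=|y|^{-j}\int_{\mathbb R}\frac{du}{(1+u^2)^{(j+1)/2}}\le\pi\sqrt{\frac2{j+1}}\;|y|^{-j}.$$
We apply Cauchy's formula to $\rho'$ on $\partial\mathcal D$ and integrate over $\tau\in(0,1)$. This yields
$$\|\rho^{(j+1)}\|_{L^1}\le\frac{C\,j!}{\sqrt{j+1}}\int_0^\infty y^{-j-2}e^{-1/(2y)}dy=\frac{2C\,2^j\,j!^2}{\sqrt{j+1}}=:M_j .$$
Enlarging $C$ covers $j=0$.

This sequence is a multiple of (14), so it is admissible. Choose $n$ by (13). Then $n\to\infty$, $n=o(T)$, and (10)–(12) hold. Evaluating $M_jT^{-j}$ at $j=\lfloor\sqrt{T/2}\rfloor$ gives
$$\alpha_n=\mu(T)=O\big(T^{1/4}e^{-\sqrt{2T}}\big). \tag{18}$$

On each compact subset of $\mathcal D\setminus\{0,1\}$, Cauchy's estimates give $|\rho^{(j)}|\le C^{j+1}j!$. Therefore
$$T^{-n}|\rho^{(n+1)}|=o(\alpha_n)\quad\text{uniformly on such sets.} \tag{19}$$

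### Step 2. The leading part of the remainder

We claim that, along the solution,
$$R=(JT)^{-n}\rho^{(n+1)}X(\bar q)+o(\alpha_n)\quad\text{in }L^1(0,1). \tag{20}$$

By (7) and (H4),
$$\|f_n-f_{n,0}\|\le AB^2\,n!\sum_{l=1}^n\Lambda^l\frac{M_{n-l}}{(n-l)!}\le CnM_{n-1}=o(M_n).$$
Since $-J=J^{-1}$ and $q\to\bar q$ uniformly, the term $\varepsilon^n\partial_\tau f_n$ in (9) has the form (20).

It remains to treat the double sum in (9). For $\nu\le1$ and $1\le k\le n$, the recursion (3), together with (11) and (H2), gives
$$\int_0^1\sup_Q|D^\nu f_k|\,d\tau\le\|D^\nu f_{k-1}\|+C\sum_jM_jM_{k-1-j}\le CM_{k-1}=\frac{CM_k}{r_k}.$$
In each product $Df_i\,f_j$ in (9), one index is at least $n/2$. Use the last bound for that factor and (11) for the other. By (10), the double sum has $L^1$ norm at most $C\alpha_n\max_{k\ge n/2}r_k^{-1}=o(\alpha_n)$. This proves (20).

### Step 3. Propagation

By (10) and dominated convergence, $\sum_{1\le j\le n}\alpha_j\to0$. Hence $-DF=\rho JH+o(1)$ uniformly along the solution.

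Put
$$S=\tfrac12\rho\,(JH+HJ),\qquad Z=\tfrac12\rho H,\qquad \Psi(\tau)=e^{JT(1-\tau)}W(1)W(\tau)^{-1}.$$
Then $\Psi$ is orthogonal, $\Psi'=-\Psi(TJ+S)$, and $S+JZ-ZJ=\rho JH$. For $P=\Psi(\mathrm{Id}+\varepsilon Z)$ we get
$$P'+P(TJ-DF)=\Psi\big(\rho JH-S-JZ+ZJ+o(1)\big)=o(1).$$

Thus $(Pw)'=o(1)\,w-PR$. By Lemma 6, $\sup|w|=O(\alpha_n)$. Integrating and using (20), we obtain
$$w(1)=\int_0^1e^{JT(1-\tau)}(JT)^{-n}\rho^{(n+1)}(\tau)\,Y(\tau)\,d\tau+o(\alpha_n),$$
where $Y(\tau)=-W(1)W(\tau)^{-1}X(\bar q(\tau))$.

The function $Y$ is continuous and independent of $\varepsilon$, with $Y(0)=Ju_0$ and $Y(1)=Ju_1$. The weight $T^{-n}|\rho^{(n+1)}|$ has integral at most $\alpha_n$. By (19), its integral outside any fixed neighbourhood of $\{0,1\}$ is $o(\alpha_n)$. We may therefore replace $Y$ by $Y(0)$ on $[0,\frac12]$ and by $Y(1)$ on $[\frac12,1]$.

Using $\rho^{(n+1)}(1-\tau)=(-1)^n\rho^{(n+1)}(\tau)$, we find
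$$w(1)=e^{JT}I\,Ju_0+\bar I\,Ju_1+o(\alpha_n),\qquad I=(iT)^{-n}\int_0^{1/2}e^{-iT\tau}\rho^{(n+1)}(\tau)\,d\tau. \tag{21}$$
Here complex numbers act on $\mathbb R^{2d}$ with $i$ read as $J$.

### Step 4. The scalar integral

Extend the path of integration in $I$ by the vertical segment from $\frac12$ to $z_1=(1-i)/2$. By (19), this changes $I$ by $o(\alpha_n)$.

Integrate by parts $n$ times along the extended path. The boundary terms at $0$ vanish because $\rho$ is flat. Since $n=o(T)$, those at $z_1$ sum to at most
$$e^{-T/2}\sum_{j\le n}C^{j+1}j!\,T^{-j}=O(e^{-T/2}).$$
Deforming the path to the segment $[0,z_1]$ gives
$$I=\int_0^{z_1}e^{-iTz}\rho'(z)\,dz+o(\alpha_n)+O(e^{-T/2}).$$

Put $\lambda=e^{i\pi/4}\sqrt T$ and $z=x/\lambda$. By (17), the last integral equals
$$\lambda\int_0^{\sqrt{T/2}}x^{-2}\,h(x/\lambda)\,e^{-\lambda(x+1/x)}\,dx .$$
Substitute $u=x^{1/2}-x^{-1/2}$, so that $x+1/x=2+u^2$. The factor $x^{-2}\,dx/du=2/(x^{3/2}+x^{1/2})$ equals $1$ at $u=0$ and is $O(1+|u|)$. The function $h$ is bounded and $h(0)=e$.

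After rescaling $u$ by $T^{-1/4}$, dominated convergence shows that the integral is $e\sqrt{\pi\lambda}\,e^{-2\lambda}(1+o(1))$. Since $2\lambda=(1+i)\sqrt{2T}$, (18) gives
$$I=e\sqrt\pi\,T^{1/4}e^{-\sqrt{2T}}\big(e^{-i\varphi}+o(1)\big).$$

Finally, $p^*-G(q^*)=\varepsilon w(1)+o(\varepsilon\alpha_n)$ by (12). Inserting (21) proves the theorem. ∎

## 6. Proof of Theorem 3

**Lemma 8.** Let $\ell_1,\ell_2,\ldots>0$, with $\sum_j\ell_j\le1$ and $j\ell_j$ nonincreasing. Put
$$M_j=(j+1)^{-2}\prod_{i=1}^j\frac8{\ell_i}.$$
There is a flat ramp for which (H1) and (H2) hold for all $n$, with $K=7$. The ratios $r_j$ are increasing and satisfy $2/\ell_j\le r_j\le8/\ell_j$.

*Proof.* Let $\chi_j=\ell_j^{-1}\mathbf 1_{[0,\ell_j]}$, and let $\rho$ be the distribution function of the probability measure $\chi_1*\chi_2*\cdots$. This measure is supported in $[0,1]$. Its density is smooth on $\mathbb R$, because a convolution of $k+2$ of the factors is $C^k$. So $\rho$ is a flat ramp.

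The distributional derivative of $\chi_i$ has total variation $2/\ell_i$. Since $(j+1)^2\le4^j$, we get
$$\|\rho^{(j+1)}\|_{L^1}\le\prod_{i\le j}\frac2{\ell_i}\le M_j .$$

Write $M_j=j!\,\Pi_j/(j+1)^2$, where $\Pi_j=\prod_{i\le j}8/(i\ell_i)$. The factors of this product are nondecreasing, so $\Pi_j\Pi_{m-j}\le\Pi_m$. Now (5) gives (H2) with $K=7$.

The statements about the ratios follow from $r_j=(8/\ell_j)\,j^2/(j+1)^2$. ∎

**(a), necessity.** For a nonconstant linear $V$, (16) gives $|\widehat{\rho'}(T)|\le Ce^{-T\vartheta(T)}$ for large $T$. A theorem of Paley and Wiener [PW, Theorem XII] states that a nonzero $\phi\in L^2(\mathbb R)$ vanishing on a half-line satisfies
$$\int_{\mathbb R}\frac{\big|\log|\widehat\phi(T)|\big|}{1+T^2}\,dT<\infty .$$
Taking $\phi=\rho'$, extended by zero, gives $\int_1^\infty\vartheta(T)T^{-1}dT<\infty$.

**(a), sufficiency.** Replacing $\vartheta$ by $\vartheta+T^{-1/2}$, we may assume $\vartheta(T)\ge T^{-1/2}$. The hypothesis implies $\vartheta(T)\to0$ and $\sum_j\vartheta(j)/j<\infty$. Put
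$$\ell_j=\frac{\min(\delta,\,48\vartheta(j))}{j},$$
with $\delta>0$ so small that $\sum\ell_j\le1$. Lemma 8 gives a flat ramp and a sequence $(M_j)$, which is admissible because $j\ell_j\to0$.

For large $T$, the integer $k=\lceil T\vartheta(T)\rceil$ satisfies $\sqrt T\le k\le\min(T,2T\vartheta(T))$. Hence $\ell_k=48\vartheta(k)/k$ and
$$r_k\le\frac{k}{6\vartheta(k)}\le\frac{2T\vartheta(T)}{6\vartheta(T)}=\frac T3 .$$
Since $M_0=1$, we get $\mu(T)\le M_kT^{-k}\le3^{-k}\le e^{-T\vartheta(T)}$. Theorem 1(a) finishes the proof.

**(b) and (c).** For large $T$, let $\rho_T$ be the ramp of Lemma 8 with
$$\ell_j=\frac{\min(1,n/j)}{j\log T},\qquad n=\Big\lfloor\frac T{24\log T}\Big\rfloor .$$
This choice is allowed, since $\sum\ell_j\le(2+\log n)/\log T\le1$. For $1\le j\le n$,
$$2j\log T\le r_j\le8j\log T\le T/3 .$$
So (H3) holds and $\alpha_n\le3^{-n}$.

We now restore the parameter $a$, so that the constant $A$ of Section 3 becomes $aA$ and $\Lambda=588\,aAB$. Suppose that
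$$\log T\ge588\,aAB. \tag{22}$$
Then (H4) holds with $K'=1$, and $n\le N=\lfloor T/(168\,aAB)\rfloor$. Proposition 7 gives
$$E\le3\,e^{C_1(1+aA)}\,T^{-1}\exp\Big(-\frac T{24\log T}\Big),$$
where $C_1$ depends only on $B$.

For fixed $a$, condition (22) holds for small $\varepsilon$. This proves (b).

For $a=\eta\log(1/\varepsilon)$ with $\eta\le1/(588AB)$, condition (22) holds as soon as $a\ge1$. The prefactor grows at most like a power of $1/\varepsilon$, while $T/\log T\sim\eta/\varepsilon$. This proves (c). ∎

## 7. Proof of Theorem 4

Replace $V$ by a compactly supported $C^3$ function on $\mathbb R^{2d}$ that agrees with $V$ near $Q$. After the normalization of Section 3.1, the field $X$ and its first two derivatives are bounded by $Ca$. We write $x\lesssim y$ for $x\le e^{C(1+a)}y$ with $C=C(V,Q)$. At the end we take $\Gamma$ larger than all the implied constants.

*Stability of the flow.* In terms of $p=v/T$ and the guiding centre $y=q+Jp$, the differential equations in (2) read
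$$y'=\rho X(y-Jp),\qquad p'=TJp-\rho JX(y-Jp). \tag{23}$$
Since $J$ is skew, Gronwall's inequality shows that the flow in $(q,p)$ between any two times in $[0,1]$ has Lipschitz constant $\lesssim1$.

*Solutions with $p(0)=0$.* For these solutions, $w=v-\rho X(q)$ satisfies $w(0)=0$ and
$$w'=\big(TJ-\rho DX(q)\big)w-\rho'X(q)-\rho^2DX(q)X(q).$$
Since $\int_0^1|\rho'|=1$, Gronwall's inequality gives $|w|\lesssim1$.

Let $\delta$ denote the difference between two such solutions. Stability of the flow gives $|\delta q|\lesssim|\delta q(0)|$. Subtracting the two equations for $w$ and applying Gronwall's inequality again gives $|\delta w|\lesssim|\delta q(0)|$. Therefore
$$\sup|p|\lesssim T^{-1},\qquad \sup|\delta p|\lesssim T^{-1}|\delta q(0)|. \tag{24}$$

*Uniqueness.* By stability of the backward flow and (24), the nudging map $p_m\mapsto p_{m+1}$ has Lipschitz constant at most $\Gamma/T<1$. The final momentum $p^*$ of any solution of (OB) is a fixed point of this map. So $p^*$ is unique, and the final data $(q^*,p^*)$ determine the solution. This proves (a).

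*Existence.* Consider the solution with initial data $(q_0,0)$. By (24), the continuous map $q_0\mapsto q^*-\int_0^1v\,d\tau$ has bounded range. Brouwer's theorem gives a fixed point, and hence a solution of (OB) for the modified potential.

By (23) and (24), this solution satisfies $|y'-\rho X(y)|\lesssim T^{-1}$ and $|y(1)-q^*|\lesssim T^{-1}$. Gronwall's inequality gives $\sup|y-\bar q|\lesssim T^{-1}$, and hence $\sup|q-\bar q|\lesssim T^{-1}$.

*Nudging.* We have $|p_0-p^*|=|p^*|\lesssim T^{-1}$. The contraction estimate then gives $|p_m-p^*|\le(\Gamma/T)^{m+1}$, and also $|p_m-p^*|\le|p^*|$.

By stability of the flow, the positions along all backward and forward nudging trajectories stay within distance $\lesssim T^{-1}$ of $\bar q$. Under the hypothesis of (b), these trajectories and the solution of (OB) therefore lie in $Q$, where $V$ was not modified. This proves (b). ∎
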